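\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\conp}{\overset{p}{\longrightarrow}}
\newcommand{\cond}{\overset{d}{\longrightarrow}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\hsigma}{\widehat{\sigma}}

\title{A Short Proof of Asymptotic Normality for\\ Adaptive Linear Estimating Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When data are collected adaptively, the least squares estimator need not be asymptotically normal. Ying, Khamaru and Zhang showed that normality can be restored by solving adaptive linear estimating equations (ALEE) with suitable predictable weights. We give a short, self-contained proof of their theorems. It rests on the fact that the squared weights sum to at most one on every sample path. For multi-armed bandits, the whole proof is the integral test and one telescoping sum. No martingale limit theorem is quoted, and all assumptions on the derivative of the weight function are dropped. The same sum gives the theorem for contextual bandits and its randomized extension. For autoregression, two deterministic inequalities and the law of large numbers treat the stationary and unit root cases together, without sub-Gaussian noise.
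\end{abstract}

\section{Introduction}

A bandit algorithm chooses each action after seeing the earlier rewards, and an autoregression uses each response as its next covariate. In both cases the amount of information in the sample depends on the noise, which complicates the construction of confidence intervals.

Lai and Wei~\cite{LW82} proved that least squares is asymptotically normal when the Gram matrix is stable, that is, asymptotically equivalent to a non-random matrix. Stability can be built into some bandit algorithms~\cite{Halder,YZ}, but it fails, for example, at a unit root. Remedies include stopping at a prescribed level of information~\cite{LS83}, concentration inequalities~\cite{APS}, online debiasing~\cite{DMST}, and reweighting with known assignment probabilities~\cite{Hadad}.

Ying, Khamaru and Zhang~\cite{YKZ} introduced the ALEE estimator, which needs neither stability nor knowledge of the sampling rule. Their main results are its asymptotic normality for multi-armed bandits~\cite[Theorem 3.1]{YKZ} and for contextual bandits~\cite[Theorem 3.6]{YKZ}. Theirs are the only proofs we know of. For multi-armed bandits, with weights built from a function $f$, their argument has three stages. It verifies a three-term auxiliary condition using the monotonicity of $f'/f$. It then compares two random sums with integrals by a mean value argument. Finally, it invokes a general martingale central limit theorem~\cite{Helland}.

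\paragraph{Telescoping proofs of normality:}
Our probabilistic tool is classical. Replacing one summand at a time by a Gaussian is due to Lindeberg~\cite{Lindeberg} and, for martingales, to L\'evy~\cite{Levy}. We use the characteristic function form found in Brown~\cite{Brown} and Billingsley~\cite[Theorem 35.12]{Billingsley}. For a general martingale one must stop the process to keep its conditional variance bounded. One may also append increments to make that variance constant~\cite{Bolthausen,Rollin}. In adaptive inference, the stick-breaking weights of Hadad et al.~\cite{Hadad} are designed to spend a fixed total variance. The corresponding upper bound for ALEE weights is already in~\cite[Section A.2 and Lemma 3.7]{YKZ}, although for multi-armed bandits it is used there only for a finite sample estimate.

\medskip
In this note we base the whole proof on that bound. The integral test replaces the first two stages above, and the bound reduces the third to a few lines with no stopping or truncation. We claim no novelty for these tools. The contribution is the shorter route and the weaker assumptions that it permits. No result of~\cite{YKZ} is used in our proofs.

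\section{Background and problem set-up}

This section recalls the model and the estimator, and proves the one limit statement that we need.

\subsection{Adaptive linear model}

Let $\{\cF_t\}_{t\ge0}$ be a filtration. We observe
\begin{equation}\label{eq:model}
y_t=x_t^\top\theta^*+\epsilon_t,\qquad 1\le t\le n,
\end{equation}
where $y_t$ is $\cF_t$-measurable and $x_t\in\R^d$ is predictable, meaning $\cF_{t-1}$-measurable. For constants $\sigma,\delta>0$, the noise satisfies
\begin{equation}\label{eq:noise}
\E[\epsilon_t\mid\cF_{t-1}]=0,\qquad
\E[\epsilon_t^2\mid\cF_{t-1}]=\sigma^2,\qquad
L:=\max_{t\le n}\E\big[|\epsilon_t/\sigma|^{2+\delta}\mid\cF_{t-1}\big]=O_p(1).
\end{equation}
This includes the moment condition of~\cite{YKZ}, whether the supremum there is read as bounded or only as almost surely finite. By Jensen's inequality we may assume $\delta\le1$, and we have $L\ge1$.

Limits are taken as $n\to\infty$ with $d$ fixed. The design, the filtration and the weights may depend on $n$. We write $\hsigma$ for any $\cF_n$-measurable consistent estimator of $\sigma$.

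\subsection{Adaptive linear estimating equations}

Given predictable weights $w_t\in\R^d$, the ALEE estimator $\htheta$ is a solution of $\sum_{t\le n}w_t(y_t-x_t^\top\htheta)=0$, or equivalently of
\begin{equation}\label{eq:alee}
\Big(\sum_{t=1}^n w_tx_t^\top\Big)(\htheta-\theta^*)=\sigma M_n,
\qquad\text{where}\quad M_n=\sum_{t=1}^n w_t\epsilon_t/\sigma .
\end{equation}
As in~\cite{YKZ}, a statement about $\htheta$ presupposes that a solution exists with probability tending to one. In Sections~\ref{sec:bandit} and~\ref{sec:ar} this follows from the other hypotheses.

\begin{proposition}\label{prop:clt}
Assume \eqref{eq:noise}, and let the predictable weights satisfy
\begin{equation}\label{eq:budget}
\Delta_n:=I_d-\sum_{t=1}^n w_tw_t^\top\succeq0\quad\text{a.s.}
\qquad\text{and}\qquad
\max_{t\le n}\|w_t\|_2=o_p(1).
\end{equation}
Then, for every $u\in\R^d$,
\begin{equation}\label{eq:cf}
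\E\exp\big(\ii u^\top M_n-\tfrac12u^\top\Delta_nu\big)\longrightarrow\exp\big(-\tfrac12\|u\|_2^2\big).
\end{equation}
If also $\|\Delta_n\|_{\op}=o_p(1)$, then $M_n\cond\cN(0,I_d)$.
\end{proposition}

\begin{proof}
Put $b_t=u^\top w_t$, $\xi_t=\epsilon_t/\sigma$, and
\[
v_t=\|u\|_2^2-\sum_{j\le t}b_j^2\ge0,\qquad
Z_t=\exp\Big(\ii\sum_{j\le t}b_j\xi_j-\frac{v_t}{2}\Big).
\]
Claim \eqref{eq:cf} says that $\E Z_n-Z_0\to0$. We have
\[
Z_t-Z_{t-1}=\exp\Big(\ii\sum_{j<t}b_j\xi_j-\frac{v_t}{2}\Big)\cdot\big(e^{\ii b_t\xi_t}-e^{-b_t^2/2}\big),
\]
where the first factor is $\cF_{t-1}$-measurable and has modulus at most one. By Taylor's formula, for real $y$ both $|e^{\ii y}-1-\ii y+y^2/2|$ and $|e^{-y^2/2}-1+y^2/2|$ are at most $\min\{y^2,|y|^3\}\le\min\{y^2,|y|^{2+\delta}\}$. So by \eqref{eq:noise}, both $\E[e^{\ii b_t\xi_t}\mid\cF_{t-1}]$ and $e^{-b_t^2/2}$ lie within $b_t^2\min\{1,L|b_t|^\delta\}$ of $1-b_t^2/2$. Summing over $t$ and using $\sum_tb_t^2\le\|u\|_2^2$ gives
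\[
|\E Z_n-Z_0|\le2\|u\|_2^2\;\E\min\Big\{1,\;L\max_{t\le n}|b_t|^\delta\Big\},
\]
which tends to zero by bounded convergence. If $\|\Delta_n\|_{\op}=o_p(1)$, bounded convergence also gives $\E|Z_n-e^{\ii u^\top M_n}|\to0$. The characteristic function of $M_n$ then converges to that of $\cN(0,I_d)$.
\end{proof}

\section{Main results}

We now state the normality results for the three settings of~\cite{YKZ}. Each is proved by applying Proposition~\ref{prop:clt} to the weights constructed in that paper.

\subsection{Multi-arm bandits}\label{sec:bandit}

Here every $x_t$ is a standard basis vector, so $x_{t,k}\in\{0,1\}$ records whether arm $k$ is pulled in round $t$. Fix a function
\begin{equation}\label{eq:f}
f:[1,\infty)\to(0,\infty),\qquad f\text{ non-increasing},\qquad\int_1^\infty f^2(x)\,dx=1.
\end{equation}
For an $\cF_0$-measurable $s_0>0$, the weights are
\begin{equation}\label{eq:weights}
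w_{t,k}=f\Big(\frac{s_{t,k}}{s_0}\Big)\frac{x_{t,k}}{\sqrt{s_0}},
\qquad s_{t,k}=s_0+\sum_{j\le t}x_{j,k}^2 .
\end{equation}

\begin{theorem}\label{thm:bandit}
Assume \eqref{eq:noise} and \eqref{eq:f}, and let $k$ be an arm with $1/s_0+s_0/s_{n,k}=o_p(1)$. Then
\begin{equation}\label{eq:main}
\frac{\sqrt{s_0}\int_1^{s_{n,k}/s_0}f(x)\,dx}{\hsigma}\,(\htheta_k-\theta_k^*)\cond\cN(0,1)
\end{equation}
and
\begin{equation}\label{eq:main2}
\frac{\sum_{t\le n}w_{t,k}x_{t,k}}{\hsigma\,\big(\sum_{t\le n}w_{t,k}^2\big)^{1/2}}\,(\htheta_k-\theta_k^*)\cond\cN(0,1).
\end{equation}
\end{theorem}

Section~\ref{app:bandit} contains the proof. The theorem includes~\cite[Theorem 3.1]{YKZ}, which assumes in addition that $f$ is differentiable, that $f'$ and $f'/f$ are increasing, and that $\int_1^\infty f=\infty$.

The simplification comes from indexing the weights by pulls rather than by rounds. Whatever the algorithm does, the $j$-th pull of the arm receives the weight $f(1+j/s_0)/\sqrt{s_0}$. The relevant sums are therefore Riemann sums of monotone functions on an evenly spaced grid. Their total error is at most the area of one rectangle, so there is no need to control the error term by term.

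The explicit rate in~\cite[Corollary 3.2]{YKZ} is a special case.

\begin{corollary}\label{cor:rate}
Let $\beta>0$ and $f(x)^2=\beta(\log2)^\beta\big/\{x\log(e^2x)(\log\log(e^2x))^{1+\beta}\}$. Under the hypotheses of Theorem~\ref{thm:bandit}, with $R=s_{n,k}/s_0$,
\begin{equation}\label{eq:rate}
\sqrt{\frac{4\beta(\log2)^\beta\,s_{n,k}}{\log R\,(\log\log R)^{1+\beta}}}\cdot\frac{\htheta_k-\theta_k^*}{\hsigma}\cond\cN(0,1).
\end{equation}
\end{corollary}

Indeed, the substitution $v=\log\log(e^2x)$ shows that $\int_1^\infty f^2=1$. Since $xf'(x)/f(x)\to-1/2$, l'H\^opital's rule gives $\int_1^Rf\sim2Rf(R)$ as $R\to\infty$, which turns \eqref{eq:main} into \eqref{eq:rate}.

\subsection{Autoregressive time series}\label{sec:ar}

Let $y_t=\theta^*y_{t-1}+\epsilon_t$ with $y_0=0$. This is model \eqref{eq:model} with $d=1$, $x_t=y_{t-1}$, and the filtration generated by the noise. We use the weights \eqref{eq:weights} with the index $k$ omitted.

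\begin{theorem}\label{thm:ar}
Let $|\theta^*|\le1$, and let the $\epsilon_t$ be i.i.d.\ with mean zero, variance $\sigma^2>0$ and a finite moment of order $2+\delta$. Assume \eqref{eq:f}, and let $s_0$ be non-random with $s_0\to\infty$ and $s_0/n\to0$. Then \eqref{eq:main} and \eqref{eq:main2} hold. For the function $f$ of Corollary~\ref{cor:rate}, so does \eqref{eq:rate}.
\end{theorem}

Taking $s_0=n/\log\log n$ and sub-Gaussian noise recovers~\cite[Corollary 3.5]{YKZ}. The proof there separates the cases $\theta^*=1$, $\theta^*=-1$ and $|\theta^*|<1$. It uses a law of the iterated logarithm, sub-Gaussian maximal inequalities and the Hanson--Wright inequality.

Our proof, in Section~\ref{app:ar}, has a single case. Its main step is that $y_t^2$ is negligible compared with $\sum_{j\le t}y_j^2$. This property of non-explosive autoregressions is known~\cite{LS83,LW83}, and we derive it directly by telescoping $|y_t|^3$.

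\subsection{Contextual bandits}

Suppose that $\|x_t\|_2\le1$, and let $\Sigma_0\succeq I_d$ be $\cF_0$-measurable. Following~\cite{YKZ}, set $\Sigma_t=\Sigma_0+\sum_{j\le t}x_jx_j^\top$, $z_t=\Sigma_{t-1}^{-1/2}x_t$, and
\begin{equation}\label{eq:context}
V_t=\Big(I_d+\sum_{j\le t}z_jz_j^\top\Big)^{-1},\qquad
q_t=z_t^\top V_{t-1}z_t,\qquad
w_t=\sqrt{1+q_t}\;V_tz_t .
\end{equation}

\begin{theorem}\label{thm:context}
Assume \eqref{eq:noise} and $\|\Sigma_0^{-1}\|_{\op}+\|V_n\|_{\op}=o_p(1)$. Then, for the weights \eqref{eq:context},
\[
\Big(\sum_{t=1}^nw_tx_t^\top\Big)(\htheta-\theta^*)\cond\cN(0,\sigma^2I_d).
\]
\end{theorem}

This is~\cite[Theorem 3.6]{YKZ}. The identity $\Delta_n=V_n$ behind it is due to those authors. We rederive it in Section~\ref{app:context}, after which Proposition~\ref{prop:clt} applies at once. Appendix~\ref{app:general} treats their randomized estimator, for which no condition on $V_n$ is needed.

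\section{Discussion}

Asymptotic normality of ALEE depends on three properties of the weights: each is small, their squares never sum to more than one, and the sum tends to one. The second property is what makes the proof of Proposition~\ref{prop:clt} short. Appendix~\ref{app:general} shows that one Gaussian draw can substitute for the third. The argument says nothing about the size of $\sum_tw_tx_t^\top$ for contextual bandits, so it does not address the efficiency question for $d>1$ raised in~\cite{YKZ}.

\appendix

\section{Proof}

\subsection{Proof of Theorem~\ref{thm:bandit}}\label{app:bandit}

Since $w_{t,k}=0$ unless arm $k$ is pulled, the $k$-th row of \eqref{eq:alee} involves only $\htheta_k$. Omitting the index $k$, it reads
\begin{equation}\label{eq:scalar}
\Big(\sum_tw_tx_t\Big)(\htheta-\theta^*)=\sum_tw_t\epsilon_t .
\end{equation}
Let $N$ be the number of pulls of the arm, so that $R:=s_n/s_0=1+N/s_0\conp\infty$. As $f$ is non-increasing, the integral test gives, for $p=1,2$,
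\begin{equation}\label{eq:test}
\int_1^Rf^p-\frac{f(1)^p}{s_0}\;\le\;\frac1{s_0}\sum_{j=1}^Nf\Big(1+\frac j{s_0}\Big)^p\;\le\;\int_1^Rf^p .
\end{equation}

For $p=2$, the middle term is $\sum_tw_t^2$. Hence $\sum_tw_t^2\le1$ and $\sum_tw_t^2\conp1$. Also $\max_t|w_t|\le f(1)/\sqrt{s_0}\conp0$. By Proposition~\ref{prop:clt}, $\sum_tw_t\epsilon_t/\sigma\cond\cN(0,1)$.

For $p=1$, the middle term is $\sum_tw_tx_t/\sqrt{s_0}$. Its ratio to $\int_1^Rf$ tends to one in probability, because $\int_1^Rf\ge f(2)>0$ when $R\ge2$.

Both \eqref{eq:main} and \eqref{eq:main2} now follow from \eqref{eq:scalar} and Slutsky's theorem. \qed

\subsection{Proof of Theorem~\ref{thm:ar}}\label{app:ar}

\paragraph{The design:}
We first show that, almost surely,
\begin{equation}\label{eq:design}
R:=\frac{s_n}{s_0}\to\infty\qquad\text{and}\qquad\eta:=\max_{t\le n}\frac{x_t^2}{s_{t-1}}\to0 .
\end{equation}
Let $Q_t=\sum_{j\le t}y_j^2$, so that $s_t=s_0+Q_{t-1}$. Since $|\theta^*|\le1$, we have $\epsilon_j^2\le2y_j^2+2y_{j-1}^2$ and $|y_j|-|y_{j-1}|\le|\epsilon_j|$. By convexity of the cube on $[0,\infty)$, the latter gives $|y_j|^3-|y_{j-1}|^3\le3y_j^2|\epsilon_j|$. Summing over $j\le t$ yields
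\begin{equation}\label{eq:two}
\sum_{j\le t}\epsilon_j^2\le4Q_t\qquad\text{and}\qquad|y_t|^3\le3Q_t\max_{j\le t}|\epsilon_j| .
\end{equation}
By the strong law of large numbers, $t^{-1}\sum_{j\le t}\epsilon_j^2\to\sigma^2$. With the first inequality and $s_0/n\to0$, this proves $R\to\infty$. It also implies $\epsilon_t^2/t\to0$, and hence $\max_{j\le t}\epsilon_j^2/t\to0$. Therefore, as $t\to\infty$,
\[
\Big(\frac{y_t^2}{Q_t}\Big)^3\le\frac{9\max_{j\le t}\epsilon_j^2}{Q_t}\le\frac{36\max_{j\le t}\epsilon_j^2}{\sum_{j\le t}\epsilon_j^2}\longrightarrow0 .
\]
Since $Q_{t-1}=Q_t-y_t^2$, we also get $y_t^2/Q_{t-1}\to0$. For any $m$ with $Q_m>0$,
\[
\eta\le\frac{Q_m}{s_0}+\sup_{t>m}\frac{y_t^2}{Q_{t-1}} .
\]
Letting $n\to\infty$ and then $m\to\infty$ proves \eqref{eq:design}.

\paragraph{The weights:}
It remains to adapt \eqref{eq:test} to the uneven grid $r_t=s_t/s_0$, which satisfies $r_t\le(1+\eta)r_{t-1}$. For $x\in[r_{t-1},r_t]$ we have $f((1+\eta)x)\le f(r_t)\le f(x)$. Integrating $p$-th powers over these intervals and summing gives
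\begin{equation}\label{eq:test2}
\frac1{1+\eta}\Big(\int_1^Rf^p-\eta f(1)^p\Big)\;\le\;\sum_{t=1}^nf(r_t)^p(r_t-r_{t-1})\;\le\;\int_1^Rf^p .
\end{equation}
The middle term is again $\sum_tw_t^2$ for $p=2$ and $\sum_tw_tx_t/\sqrt{s_0}$ for $p=1$. By \eqref{eq:design}, it follows that
\[
\sum_tw_t^2\le1,\qquad\sum_tw_t^2\to1,\qquad\frac{\sum_tw_tx_t}{\sqrt{s_0}\int_1^Rf}\to1 .
\]
Moreover $(r-1)f(r)^2\le\int_1^rf^2\le1$ for $r\ge1$, so
\[
\max_tw_t^2\le\eta\max_tr_tf(r_t)^2\le\eta\,(1+f(1)^2)\to0 .
\]
Proposition~\ref{prop:clt}, equation \eqref{eq:scalar} and Slutsky's theorem give \eqref{eq:main} and \eqref{eq:main2}. The passage to \eqref{eq:rate} is the same as in Corollary~\ref{cor:rate}. \qed

\subsection{Proof of Theorem~\ref{thm:context}}\label{app:context}

From $V_t^{-1}-V_{t-1}^{-1}=z_tz_t^\top$ we get $V_{t-1}-V_t=V_tz_tz_t^\top V_{t-1}$. Applying both sides to $z_t$ shows that $V_{t-1}z_t=(1+q_t)V_tz_t$. Substituting this back gives
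\begin{equation}\label{eq:telescope}
V_{t-1}-V_t=w_tw_t^\top .
\end{equation}
Since $V_0=I_d$, we obtain $\Delta_n=V_n\succeq0$. Also $w_t=V_{t-1}z_t/\sqrt{1+q_t}$ and $0\preceq V_{t-1}\preceq I_d$, so
\[
\|w_t\|_2^2\le\|z_t\|_2^2\le\|\Sigma_0^{-1}\|_{\op} .
\]
Thus \eqref{eq:budget} holds whenever $\|\Sigma_0^{-1}\|_{\op}=o_p(1)$. As $\|\Delta_n\|_{\op}=\|V_n\|_{\op}=o_p(1)$, Proposition~\ref{prop:clt} and \eqref{eq:alee} finish the proof. \qed

\section{Generalized Theorem~\ref{thm:context}}\label{app:general}

To remove the condition on $V_n$, Ying, Khamaru and Zhang append a random number of simulated Gaussian terms to the estimating equation. They analyze the result with a martingale central limit theorem for stopping times~\cite[Theorem B.4]{YKZ}. We can use \eqref{eq:cf} instead, because its left side is already the characteristic function of $M_n$ plus a conditionally Gaussian vector with covariance $\Delta_n$.

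\begin{theorem}\label{thm:general}
Assume \eqref{eq:noise} and $\|\Sigma_0^{-1}\|_{\op}=o_p(1)$, and use the weights \eqref{eq:context}. Let $D_n$ be $\cF_n$-measurable with $0\preceq D_n\preceq V_n$ and $\|D_n\|_{\op}=o_p(1)$. Let $\zeta$ have conditional law $\cN(0,\hsigma^2(V_n-D_n))$ given $\cF_n$. If $\htheta$ solves $\sum_{t\le n}w_t(y_t-x_t^\top\htheta)+\zeta=0$, then
\[
\frac1{\hsigma}\Big(\sum_{t=1}^nw_tx_t^\top\Big)(\htheta-\theta^*)\cond\cN(0,I_d).
\]
\end{theorem}

\begin{proof}
The left side equals $(\sigma/\hsigma)(M_n+\zeta/\sigma)$. Conditioning on $\cF_n$,
\[
\E\,e^{\ii u^\top(M_n+\zeta/\sigma)}
=\E\exp\Big(\ii u^\top M_n-\frac{\hsigma^2}{2\sigma^2}\,u^\top(V_n-D_n)u\Big).
\]
By Section~\ref{app:context}, \eqref{eq:cf} holds with $\Delta_n=V_n\preceq I_d$. The integrand there and the one on the right above have modulus at most one and differ by $o_p(1)$. Their expectations therefore have the same limit, and Slutsky's theorem completes the proof.
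\end{proof}

With $D_n=0$, a single Gaussian draw suffices. Algorithm~1 of~\cite{YKZ} instead continues \eqref{eq:context} with vectors $z_{n+1},\dots,z_{n+m}$ determined by the data. It takes $\zeta=\sum_{t=n+1}^{n+m}w_t\epsilon_t$, where the new $\epsilon_t$ are conditionally i.i.d.\ $\cN(0,\hsigma^2)$. Identity \eqref{eq:telescope} holds for arbitrary $z_t$, so this is the case $D_n=V_{n+m}$. The added vectors are meant to ensure $\|V_{n+m}\|_{\op}\le1/\kappa_n$ for a given $\kappa_n\to\infty$. Theorem~\ref{thm:general} then yields~\cite[Theorem B.4]{YKZ}, subject to the following correction.

\begin{remark}
Let $(\lambda_k,a_k)$ be orthonormal eigenpairs of $V_n^{-1}$, and let $\tau_n=\|\Sigma_0^{-1}\|_{\op}^{-1/2}\ge1$. The algorithm appends $n_k$ copies of $a_k/\tau_n$, which raises $\lambda_k$ by $n_k/\tau_n^2$. The bound $\|V_{n+m}\|_{\op}\le1/\kappa_n$ therefore calls for $n_k=\lceil(\kappa_n-\lambda_k)_+\tau_n^2\rceil$, whereas the printed formula has $\tau_n$ in place of $\tau_n^2$.

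The printed formula gives $\|V_{n+m}\|_{\op}\le\tau_n/\kappa_n$. This is enough for the choices $\Sigma_0=(\log n)I_d$ and $\kappa_n=d\log n$ used in~\cite{YKZ}, but not in general. For $d=1$, $x_t=1$, $\Sigma_0=n^2$ and $\kappa_n=\log n$, it leads to $V_{n+m}\to1$, and the statistic in Theorem~\ref{thm:general} tends to zero in probability.
\end{remark}

\end{document}
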